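\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Waldschmidt constants of the Klein and Wiman configurations]{Curves of self-intersection zero and the Waldschmidt constants of the Klein and Wiman configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Klein and Wiman configurations of lines in the complex projective plane have $49$ and $201$ singular points. Bauer, Di Rocco, Harbourne, Huizenga, Seceleanu and Szemberg proved that the Waldschmidt constant of the Wiman points is $27/2$ and, with a computer search, that the constant of the Klein points lies between $661/102$ and $13/2$. We give a short proof of their theorem which can be checked by hand. It also shows that the Klein constant equals $13/2$, as they conjectured.

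Each lower bound comes from a single curve of self-intersection zero whose equation is quadratic in the fundamental invariant of highest degree. For the Wiman configuration the curve has degree $72$. For the Klein configuration it has degree $28$, and it appears after reduction modulo $13$.
\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two exceptional complex reflection groups of rank three give rise to line configurations in $\P^2$ without double points. The Klein configuration $\cK$ has $21$ lines, $21$ quadruple points and $28$ triple points. The Wiman configuration $\cW$ has $45$ lines, $36$ quintuple points, $45$ quadruple points and $120$ triple points. In this paper we determine, asymptotically, the least degree of a curve with high multiplicity at all of these points.

\subsection{Waldschmidt constants}
For $\cL=\cK$ or $\cW$, let $I_\cL$ be the ideal of the singular points of $\cL$. Write $\alpha(I_\cL^{(m)})$ for the least degree of a nonzero form with multiplicity at least $m$ at each of them. The \emph{Waldschmidt constant} is
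$$\widehat\alpha(I_\cL)=\lim_{m\to\infty}\frac{\alpha(I_\cL^{(m)})}{m}=\inf_{m\geq1}\frac{\alpha(I_\cL^{(m)})}{m}.$$

\begin{theorem}\label{thm-main}
We have
$$\widehat\alpha(I_\cK)=\frac{13}{2}\qquad\text{and}\qquad\widehat\alpha(I_\cW)=\frac{27}{2}.$$
\end{theorem}

This contains the main theorem of Bauer, Di Rocco, Harbourne, Huizenga, Seceleanu and Szemberg \cite[Theorem 1.1]{BDHHSS}, which consists of the second equality and the bounds $661/102\leq\widehat\alpha(I_\cK)\leq13/2$. The first equality was conjectured there. It is recorded as open in \cite{CHS}, and we know of no earlier proof. The constants of other configurations attached to reflection groups have since been computed in \cite{Calvo,CHS,HHKMSS}. (The Klein configuration of \cite{HHKMSS} is a different one, of $60$ points in $\P^3$.)

\subsection{Curves of self-intersection zero}
Let $X_\cL$ be the plane blown up at the singular points of $\cL$. Denote by $H$ the class of a line, and by $E_n$ the total exceptional divisor over the points lying on exactly $n$ lines. The lower bounds in Theorem \ref{thm-main} follow from the next statement, whose first half is \cite[Conjecture 5.8]{BDHHSS}.

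\begin{theorem}\label{thm-nef}
The classes
$$D_\cK=28H-2E_4-5E_3\qquad\text{and}\qquad D_\cW=36H-E_5-2E_4-3E_3$$
are nef on $X_\cK$ and $X_\cW$, respectively.
\end{theorem}

Both classes have square zero. In \cite{BDHHSS} they are approached through curves of negative self-intersection. The Wiman case there requires a curve of degree $90$ with $8$-uple points, together with a delicate proof that a certain cubic is irreducible. The bound $661/102$ requires a computer classification of invariant negative curves up to degree $200$.

We use instead the fact that an irreducible curve of square zero is nef. The class $2D_\cW$ turns out to contain an invariant curve which is irreducible in the quotient, simply because the discriminant of a quadratic has odd degree. For $D_\cK$ there is an invariant curve of degree $28$ with the right multiplicity at the triple points. It misses the quadruple points, but the value of its equation there is divisible by $13$. Modulo $13$ it therefore has all the multiplicities we want, and the proof reduces to counting the roots of a polynomial in one variable.

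Several ingredients come from earlier work. The classes $D_\cL$, their use for lower bounds, the dimension count in Proposition \ref{prop-upper}, and the idea of measuring multiplicities with the invariants of a dihedral stabilizer are all from \cite[\S\S3--4]{BDHHSS}. Replacing a form by the product of its translates is standard, and is used in \cite{CHS,HHKMSS}. Specializing to positive characteristic in order to constrain effective divisors is also standard; see \cite{DJ} for another application. We prove all of these steps in the form needed. Our only outside input is the classical invariant theory stated in \S\ref{sec-prelim}.

\subsection*{Organization of the paper}
After the preliminaries, \S\ref{sec-nef} reduces the lower bounds to an inequality for invariant forms. In \S\ref{sec-mult} we read off the multiplicities of invariant forms from the discriminant of the group. The Klein and Wiman configurations are treated in \S\ref{sec-Klein} and \S\ref{sec-Wiman}, which together prove Theorems \ref{thm-main} and \ref{thm-nef}. In \S\ref{sec-res} we note a consequence for the asymptotic resurgence.

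\section{Preliminaries}\label{sec-prelim}

\subsection{Definitions and notation}
The lines of $\cK$ and $\cW$ are the mirrors of the reflection groups $G_{24}$ and $G_{27}$ of Shephard and Todd \cite{ST}. Let $G\subset\GL_3(\C)$ be either group; all of its reflections have order $2$. It acts on $S=\C[\xi_0,\xi_1,\xi_2]$, and the ring of invariants $T=S^G$ is a polynomial ring on three forms $\Phi_d$, indexed by their degrees. The \emph{discriminant} $\Delta\in T$ is the square of an equation of the union of the lines.

For a nonzero form $F\in S$, we write $[F]$ for the class of the strict transform of the divisor $F=0$ on $X_\cL$. Thus $[FF']=[F]+[F']$ and
$$[F]\cdot[F']=\deg F\,\deg F'-\sum_p\mult_pF\,\mult_pF',$$
where $p$ runs over the singular points of $\cL$. By B\'ezout's theorem this number is nonnegative if $F$ and $F'$ are coprime.

\subsection{Invariants of the Klein configuration}\label{ssec-Klein}
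The following facts go back to Klein \cite{Klein}; see also \cite{Elkies}. The triple points form one orbit, which contains $[1:1:1]$, and the quadruple points form another. We have $T=\C[\Phi_4,\Phi_6,\Phi_{14}]$, where
$$\Phi_4=\xi_0^3\xi_1+\xi_1^3\xi_2+\xi_2^3\xi_0,\qquad \Phi_6=\xi_0\xi_1^5+\xi_1\xi_2^5+\xi_2\xi_0^5-5\xi_0^2\xi_1^2\xi_2^2.$$
In the normalization recorded in \cite[\S2.4]{BDHHSS}, the discriminant is
\begin{align*}
\Delta={}&\Phi_{14}^3-1728\Phi_6^7+1008\Phi_4\Phi_6^4\Phi_{14}+88\Phi_4^2\Phi_6\Phi_{14}^2+60032\Phi_4^3\Phi_6^5\\
&+1088\Phi_4^4\Phi_6^2\Phi_{14}-22016\Phi_4^6\Phi_6^3-256\Phi_4^7\Phi_{14}+2048\Phi_4^9\Phi_6.
\end{align*}
We use the generators $x=\Phi_4$, $y=-\Phi_6/2$ and $z=\Phi_{14}/16$. On setting $y=1$, the form $\Delta/4096$ becomes
\begin{equation}\label{eq-discK}
\delta=z^3-11x^2z^2+(63x+17x^4-x^7)z+54-469x^3+43x^6-x^9.
\end{equation}

\subsection{Invariants of the Wiman configuration}\label{ssec-Wiman}
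For this configuration see \cite{Wiman,Crass}. The singular points form four orbits: the quintuple points, the quadruple points, and two sets of $60$ triple points. We have $T=\C[\Phi_6,\Phi_{12},\Phi_{30}]$. We follow the normalization recorded in \cite[\S2.5]{BDHHSS}, in which $[1:0:0]$ is a quadruple point and all three invariants equal $1$ at $(1,0,0)$. We use the generators
$$x=\Phi_6,\qquad y=\Phi_{12},\qquad z=27\Phi_{30}-36\Phi_6\Phi_{12}^2+11\Phi_6^3\Phi_{12}-2\Phi_6^5,$$
which take the values $(1,1,0)$ at that vector. On setting $x=1$, the classical expression for $\Delta$ displayed there, multiplied by $27$, becomes
\begin{equation}\label{eq-discW}
\delta=z^3+3(45y^2-35y+6)z^2+3(3y^2+59y-22)Nz+25(y+2)N^2,
\end{equation}
where
$$Q=27y^2-9y+2\qquad\text{and}\qquad N=(y-1)Q.$$

\section{Nef divisors and the Waldschmidt constant}\label{sec-nef}

We start with the upper bound for the Klein configuration, which is proved as in \cite[Proposition 3.1]{BDHHSS}. The upper bound for the Wiman configuration will come from the curve of \S\ref{sec-Wiman}.

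\begin{proposition}\label{prop-upper}
We have $\widehat\alpha(I_\cK)\leq13/2$.
\end{proposition}
\begin{proof}
Let $k\geq1$. Since
$$\binom{28k+4}{2}-21\binom{2k+1}{2}-28\binom{5k+1}{2}=7k+6>0,$$
some curve of degree $28k+2$ has multiplicity at least $2k$ at the quadruple points and at least $5k$ at the triple points. Add $3k$ copies of each of the $21$ lines. The result has degree $91k+2$ and multiplicity at least $14k$ at all $49$ points. Now let $k$ tend to infinity.
\end{proof}

For the lower bounds it is enough to consider invariant forms.

\begin{lemma}\label{lem-reduce}
Suppose that $D_\cL\cdot[F]\geq0$ for every nonzero form $F\in T$. Then $D_\cL$ is nef, and $\widehat\alpha(I_\cL)$ is at least the value stated in Theorem \ref{thm-main}.
\end{lemma}
\begin{proof}
Let $F\in S$ be any nonzero form. The product of its translates lies in $T$ and the class $D_\cL$ is invariant, so
$$|G|\,\big(D_\cL\cdot[F]\big)=D_\cL\cdot\Big[\prod_{g\in G}gF\Big]\geq0.$$
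As $D_\cL$ is positive on the exceptional curves, it is nef. If $F$ has degree $d$ and multiplicity at least $m$ at every singular point, the inequality $D_\cL\cdot[F]\geq0$ gives $28d\geq(42+140)m$ for $\cK$, and $36d\geq(36+90+360)m$ for $\cW$.
\end{proof}

\section{Multiplicities of invariant forms}\label{sec-mult}

Let $\Sigma\subset\C^3$ be the surface on which our generator of degree $6$ equals $1$. It is smooth and $G$-stable, and the projection $\Sigma\to\P^2$ is a local analytic isomorphism. Hence the multiplicity of a form at $[p]$, for $p\in\Sigma$, is the order at $p$ of its restriction to $\Sigma$. The other two generators define the quotient map
$$\pi:\Sigma\to\Sigma/G=\C^2,$$
and $\delta$ is a polynomial on this plane. Given a polynomial $f$ on $\C^2$ and a point $q=\pi(p)$, let $\nu_q(f)$ be the order of $f\circ\pi$ at $p$.

\begin{lemma}\label{lem-local}
The point $q=\pi(p)$ is a singular point of the curve $\delta=0$ if and only if $[p]$ is a singular point of $\cL$. Suppose that this is so, and that $[p]$ lies on $n$ lines.
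\begin{enumerate}
\item The singularity at $q$ has type $A_{n-1}$. In particular, the quadratic part of $\delta$ at $q$ is a nonzero multiple of $\ell^2$, for an affine linear function $\ell$ vanishing at $q$.
\item If $f(q)=0$, then $\nu_q(f)\geq2$.
\item Let $n=3$ or $4$, and complete $\ell$ to affine coordinates $\tau,\ell$ centered at $q$. Then
$$\nu_q\Big(\sum c_{ij}\tau^i\ell^j\Big)=\min\{2i+nj: c_{ij}\neq0\}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Near $p$, the map $\pi$ is the quotient by the stabilizer $G_p$. By Steinberg's theorem \cite{Steinberg}, $G_p$ is generated by the reflections fixing $p$. If there are none, then $\delta(q)\neq0$. If there is one, then the square of a local equation of its mirror is a local coordinate at $q$, so $\delta=0$ is smooth at $q$.

Otherwise $G_p$ is a reflection group of rank two with $n\in\{3,4,5\}$ reflections, all of order $2$. It is therefore dihedral of order $2n$ \cite{ST}. Choose local coordinates $a,b$ at $p$ in which it acts in the standard linear way, with mirrors $a^n=b^n$. Its basic invariants $u=ab$ and $v=a^n+b^n$ are then local coordinates at $q$, and up to a unit
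$$\delta=(a^n-b^n)^2=v^2-4u^n.$$
This proves the first assertion, (1) and (2).

It also shows that the linear part of $\ell$ in $u,v$ is a nonzero multiple of $v$, so that the linear part of $\tau$ involves $u$. Expand $\tau$ and $\ell$ in $a,b$. Up to nonzero scalars, the leading form of $\tau$ is $u$, while that of $\ell$ is $v$ if $n=3$ and $v+\epsilon u^2$, for some $\epsilon\in\C$, if $n=4$. These two leading forms have degrees $2$ and $n$ and are algebraically independent, which gives (3).
\end{proof}

We call $2i+nj$ the \emph{weight} of the monomial $\tau^i\ell^j$.

\section{The Klein configuration and a curve modulo $13$}\label{sec-Klein}

In this section $x,y,z$ have degrees $4,6,14$, and $\delta$ is given by \eqref{eq-discK}.

\subsection{Singular points of the discriminant}
The vector $(1,1,1)$ lies on $\Sigma$ and has $x=3$. By Lemma \ref{lem-local} its image is a singular point of $\delta=0$. Since $\delta(3,z)=(z+3)^2(z-105)$, this image is the point $q_3=(3,-3)$ of the $(x,z)$-plane.

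Next, $\delta(-1,z)=(z-9)^2(z+7)$ and $\delta_x(-1,9)=0$, so $q_4=(-1,9)$ is also singular. The function $x^3/y^2$ is constant on orbits in $\P^2$ and takes different values at $q_3$ and $q_4$. Hence $q_4$ comes from the quadruple points.

The second derivatives $(\delta_{xx},\delta_{xz},\delta_{zz})$ are $-216\cdot(169,13,1)$ at $q_3$ and $32\cdot(144,12,1)$ at $q_4$. In Lemma \ref{lem-local} we may therefore take
\begin{align*}
\tau_3&=x-3,&\ell_3&=z+3+13\tau_3,\\
\tau_4&=x+1,&\ell_4&=z-9+12\tau_4.
\end{align*}

Since $\Z[x,z]=\Z[\tau_n,\ell_n]$, the following definition makes sense over any field $K$. For a nonzero homogeneous $f\in K[x,y,z]$ and $n=3,4$, let $\nu_n(f)$ be the least weight $2i+nj$ of a monomial $\tau_n^i\ell_n^j$ occurring in $f(x,1,z)$. Then $\nu_n(ff')=\nu_n(f)+\nu_n(f')$. When $K=\C$, Lemma \ref{lem-local} says that $\nu_n(f)$ is the multiplicity of the invariant form $f$ at the $n$-uple points of $\cK$. In that case
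\begin{equation}\label{eq-DK}
D_\cK\cdot[f]=14\big(2\deg f-10\nu_3(f)-3\nu_4(f)\big).
\end{equation}

\subsection{The curve of degree $28$}
The next statement concerns only polynomials in $x,y,z$. We do not need to reduce the group or the configuration modulo $13$.

\begin{proposition}\label{prop-13}
Every nonzero homogeneous $f\in\F_{13}[x,y,z]$ satisfies
\begin{equation}\label{eq-ineq}
2\deg f\geq10\nu_3(f)+3\nu_4(f).
\end{equation}
\end{proposition}
\begin{proof}
Consider the polynomial of degree $28$
$$c=(z-4x^2y)^2+3x(x^3-y^2)^2\in\F_{13}[x,y,z].$$
We expand it with $y=1$, using dots for terms of higher weight. At $q_3$ we have $z-4x^2=2\tau_3+\ell_3-4\tau_3^2$ and $x^3-1=\tau_3+9\tau_3^2+\tau_3^3$, so
$$c=(4+9)\tau_3^2+4\tau_3\ell_3+\cdots=4\tau_3\ell_3+\cdots.$$
At $q_4$ we have $z-4x^2=5+9\tau_4+\cdots$ and $x^3-1=-2+3\tau_4+\cdots$, so
$$c=(25-12)+(90+48)\tau_4+\cdots=8\tau_4+\cdots.$$
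Thus $\nu_3(c)=5$ and $\nu_4(c)=2$, and \eqref{eq-ineq} is an equality for $c$. Both sides of \eqref{eq-ineq} are additive on products, so we may assume that $c$ does not divide $f$. Put $d=\deg f$.

The polynomial $c$ vanishes under the substitution
$$x=t^2,\qquad y=1,\qquad z=4t^4+6t(t^6-1),$$
because $6^2+3=0$ in $\F_{13}$. Let $g(t)$ be the result of making this substitution in $f$. The remainder of $f$ on division by $c$ has the form $A+(z-4x^2y)B$, where $A,B\in\F_{13}[x,y]$ are homogeneous and not both zero. Then
$$g(t)=A(t^2,1)+6t(t^6-1)B(t^2,1).$$
The first summand is even and the second is odd, so $g\neq0$.

A monomial $x^iy^jz^k$ of degree $d$ contributes to $g$ only powers of $t$ whose exponents are at most $2i+7k=d/2-3j$ and congruent to this number modulo $3$. Hence $g(t)=t^rh(t^3)$, where $r\geq0$ and $h$ is a nonzero polynomial of degree at most $d/6$.

The parametrized curve passes through $q_3$ at $t=\pm4$ and through $q_4$ at $t=5$. Moreover $\ell_3=z+3$ has at least a double zero at $t=-4$, since $dz/dt=16t^3+42t^6-6$ vanishes when $t^3=1$. This gives the following lower bounds for orders of vanishing in $t$.
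$$\begin{array}{c|c|c|c|c}
t&t^3&\text{point}&\text{order of }\tau_n^i\ell_n^j&\text{order of }g\\ \hline
4&-1&q_3&i+j&\nu_3(f)/3\\
-4&1&q_3&i+2j&\nu_3(f)/2\\
5&8&q_4&i+j&\nu_4(f)/4
\end{array}$$
The map $t\mapsto t^3$ is unramified at these three nonzero values, so $h$ vanishes to the same orders as $g$ at the three distinct points $-1,1,8$. Therefore
$$\frac d6\geq\frac{\nu_3(f)}3+\frac{\nu_3(f)}2+\frac{\nu_4(f)}4,$$
which is \eqref{eq-ineq}.
\end{proof}

\begin{corollary}\label{cor-Klein}
The class $D_\cK$ is nef, and $\widehat\alpha(I_\cK)=13/2$.
\end{corollary}
\begin{proof}
Let $F\in T=\C[x,y,z]$ be a nonzero form of degree $d$, and put $m_n=\nu_n(F)$. The conditions $\nu_3\geq m_3$ and $\nu_4\geq m_4$ on a form of degree $d$ in $x,y,z$ are homogeneous linear equations over $\Z$ in its coefficients. They have a nonzero complex solution, so they have a solution in integers with no common factor. Its reduction modulo $13$ is nonzero and satisfies the same equations. Proposition \ref{prop-13} now gives $2d\geq10m_3+3m_4$, that is, $D_\cK\cdot[F]\geq0$ by \eqref{eq-DK}. Apply Lemma \ref{lem-reduce} and Proposition \ref{prop-upper}.
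\end{proof}

\begin{remark}
Here is where the prime comes from. Over $\C$ the invariant
$$243(3z+x^2y)^2-121x(x^3-27y^2)^2$$
has degree $28$ and multiplicity $5$ at the triple points. By Lemma \ref{lem-local}(2), it would define a curve in $|D_\cK|$ if it vanished at $q_4$. Its value there is $28^2(243+121)=28^3\cdot13$, and its reduction modulo $13$ is $3c$.
\end{remark}

\section{The Wiman configuration and a curve of degree $72$}\label{sec-Wiman}

In this section $x,y,z$ have degrees $6,12,30$, and $\delta$ is given by \eqref{eq-discW}. We work over $\C$ throughout.

\subsection{Singular points of the discriminant}
Let $\beta,\overline\beta$ be the two roots of $Q$, which are not real. Since $\delta\in(N,z)^2$, the curve $\delta=0$ in the $(y,z)$-plane is singular at
$$q_4=(1,0),\qquad q_3=(\beta,0),\qquad \overline q_3=(\overline\beta,0).$$
It is also singular at $q_5=(-2,-384)$, because $\delta(-2,z)=z(z+384)^2$ and $\delta_y(q_5)=0$.

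The function $y/x^2$ separates these four points, so they come from the four orbits of singular points of $\cW$. As $\delta$ has real coefficients, the singularities at $q_3$ and $\overline q_3$ have the same type. By Lemma \ref{lem-local}(1) they come from the two orbits of triple points. The point $q_4$ comes from the quadruple points by \S\ref{ssec-Wiman}, and so $q_5$ comes from the quintuple points.

At $q_4$ and $q_3$ the functions $N,z$ are local coordinates. Evaluating the coefficients in \eqref{eq-discW} at $y=1$ and $y=\beta$, we find the quadratic parts
\begin{align*}
48z^2+120Nz+75N^2&=3(4z+5N)^2,\\
(8-60\beta)z^2+\big(180\beta-\tfrac{200}{3}\big)Nz+25(\beta+2)N^2&=(8-60\beta)\big(z-\tfrac{15}{2}\beta N\big)^2.
\end{align*}
Since $Q(1)=20$, we may take $\ell=z+25(y-1)$ at $q_4$. Since $27\beta(\beta-1)=-2(9\beta+1)$, at $q_3$ we may take $\ell$ to be the linear part of
$$L=9z+5(9y+1)Q.$$
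The same holds at $\overline q_3$ by conjugation.

\subsection{The curve of class $2D_\cW$}
Put
$$\gamma=9(9y-2)z^2+20(9y-4)Qz+25(y-1)(3y+2)Q^2.$$
Its monomials of highest degree are $yz^2$ and $y^6$. Homogenizing with $x$ therefore gives an invariant form $\Gamma\in T$ of degree $72$ which is not divisible by $x$.

\begin{proposition}\label{prop-72}
The form $\Gamma$ is irreducible in $T$, and
$$[\Gamma]=72H-2E_5-4E_4-6E_3=2D_\cW.$$
\end{proposition}
\begin{proof}
As a quadratic in $z$, the polynomial $\gamma$ has coprime coefficients. Its discriminant has degree $7$ in $y$ and so is not a square. Thus $\gamma$ is irreducible, and so is $\Gamma$.

We bound the multiplicities from below with Lemma \ref{lem-local}. At $q_5$ we have $z=-3Q$, so
$$\gamma(q_5)=(-1620+1320+300)\,Q(-2)^2=0$$
and $\nu_{q_5}(\gamma)\geq2$. At $q_4$ the polynomial $\gamma$ vanishes and has linear part $2000\big(z+25(y-1)\big)$, so $\nu_{q_4}(\gamma)\geq4$. At $q=q_3$ or $\overline q_3$ we have $\nu_q(Q)\geq2$ and $\nu_q(L)\geq3$. The identity
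$$9\gamma=(9y-2)L^2-30Q^2L+25(27y-2)Q^3$$
then gives $\nu_q(\gamma)\geq6$.

To see that these bounds are exact, note first that coprime elements of $T$ remain coprime in $S$. Indeed, the map $\C^3\to\C^3/G$ is finite, so their common zero set in $\C^3$ still has codimension at least $2$. Now $\delta$ is monic in $z$, whereas the leading coefficient of $\gamma$ is not constant. So $\Gamma$ does not divide $\Delta$, and the two are coprime. The form $\Delta$ has degree $90$ and multiplicity $2n$ at an $n$-uple point, and B\'ezout's theorem gives
$$72\cdot90\geq\sum_p\mult_p\Gamma\,\mult_p\Delta\geq36\cdot2\cdot10+45\cdot4\cdot8+120\cdot6\cdot6.$$
Both ends equal $6480$, so none of the multiplicities exceeds its lower bound.
\end{proof}

\begin{corollary}\label{cor-Wiman}
The class $D_\cW$ is nef, and $\widehat\alpha(I_\cW)=27/2$.
\end{corollary}
\begin{proof}
Write a nonzero form $F\in T$ as $\Gamma^kF'$, where $F'\in T$ is not divisible by $\Gamma$. Then $\Gamma$ and $F'$ are coprime in $T$, hence in $S$. Since
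$$[\Gamma]^2=72^2-36\cdot4-45\cdot16-120\cdot36=0,$$
B\'ezout's theorem gives $2D_\cW\cdot[F]=[\Gamma]\cdot[F']\geq0$. By Lemma \ref{lem-reduce}, $D_\cW$ is nef and $\widehat\alpha(I_\cW)\geq27/2$.

Conversely, $\Gamma\Delta$ has degree $162$ and multiplicity $12$ at each of the $201$ points. Hence $\widehat\alpha(I_\cW)\leq162/12=27/2$.
\end{proof}

Corollaries \ref{cor-Klein} and \ref{cor-Wiman} prove Theorems \ref{thm-main} and \ref{thm-nef}.

\section{Asymptotic resurgence}\label{sec-res}

The \emph{asymptotic resurgence} $\widehat\rho(I)$ of an ideal of points is the supremum of the ratios $m/r$ such that $I^{(mt)}\not\subseteq I^{rt}$ for all large $t$. If $I$ is generated in a single degree $e$, then $\widehat\rho(I)=e/\widehat\alpha(I)$ by \cite{GHV}. The ideals $I_\cK$ and $I_\cW$ are generated in degrees $8$ and $16$, respectively \cite[\S7.2]{BDHHSS}. With these two facts, which were not used above, Theorem \ref{thm-main} recovers the value of $\widehat\rho(I_\cW)$ found in \cite{BDHHSS} and replaces the estimate of $\widehat\rho(I_\cK)$ given there by an equality.

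\begin{corollary}
We have $\widehat\rho(I_\cK)=16/13$ and $\widehat\rho(I_\cW)=32/27$.
\end{corollary}

\end{document}
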